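\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The Dual Complex of a Degeneration is not Determined by its Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\newcommand{\para}{\medskip\refstepcounter{satz}\noindent\thesatz\ }
\newcommand{\pf}{\noindent{\sc Proof:} }
\newcommand{\Diff}{\mbox{\rm Diff}}

\begin{document}
\maketitle

\begin{abstract}
For a semistable degeneration of complex projective manifolds $X$ we compare the monodromy $T\in\pi_0\Diff(X)$ with the dual complex $\Delta$ of the special fibre. The rational cohomology of $\Delta$ can be read off from $T$. We show that its homotopy type cannot. We construct degenerations of simply connected threefolds with $T=1$ for which $\Delta$ is not contractible. For every finite abelian group $H$ we construct two such degenerations of threefolds with the same $T$, one with contractible $\Delta$ and one with $H_2(\Delta,\mathbb{Z})=H$. We also show that the derived category of the generic fibre does not determine the homotopy type of $\Delta$, even for Calabi-Yau threefolds.
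\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Let $S$ be a smooth complex curve, $0\in S$ a point, $t$ a local parameter at $0$ and $K=\mathbb{C}((t))$. Let ${\mathcal X}\to S$ be a {\it semistable degeneration}: a projective morphism with connected fibres, smooth outside $0$, such that ${\mathcal X}$ is smooth and the fibre over $0$ is a reduced strict normal crossings divisor. Write $X$ for a nearby fibre. There are two basic topological invariants of this situation. The {\it monodromy} $T\in\pi_0\Diff(X)$ classifies the $C^{\infty}$ fibre bundle over a small punctured disk. The {\it dual complex} $\Delta$ is the nerve of the covering of the special fibre by its components; it has the homotopy type of the Berkovich space $X_K^{an}$ of the generic fibre \cite{ber99}. If $N$ denotes the logarithm of the action of $T$ on cohomology, then
\begin{gather}H^i(\Delta,\mathbb{Q})\cong N^iH^i(X,\mathbb{Q})\tag{$*$}\end{gather}
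by the theory of the limit mixed Hodge structure, see \cite{morcs}, \cite{ber09}.

One is led to ask whether $T$ determines the homotopy type of $\Delta$, and in particular whether $T=1$ forces $\Delta$ to be contractible. For curves and for simply connected surfaces the answer is yes, by $(*)$. The classical source of torsion in $H_*(\Delta,\mathbb{Z})$ does not decide the question. Enriques surfaces have degenerations with $\Delta\simeq\mathbb{RP}^2$ and $N=0$ \cite{morenr}, but there $T$ has infinite order, as one sees on the K3 cover. Degenerations with trivial monodromy were studied by Friedman \cite{fri}, Morgan \cite{morg}, Voisin \cite{voi} and Cynk and van Straten \cite{cvs}. They showed that such a family need not admit a smooth special fibre. A non-contractible dual complex is a stronger failure than this, and we know of no earlier example.

In this paper we answer both questions in the negative. For a finite abelian group $H$ let $M(H,2)$ be the Moore space, i.e. the simply connected complex whose only non-zero reduced homology group is $H_2=H$. We prove (cf. \ref{triv}, \ref{same}):\\

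{\bf Theorem:} {\it For each $k\ge1$ there is a semistable degeneration of simply connected threefolds with $T=1$ in $\pi_0\Diff(X)$ and $\Delta\simeq M((\mathbb{Z}/2)^k,2)$.}\\

{\bf Theorem:} {\it For each finite abelian group $H$ there are two semistable degenerations with the same simply connected threefold $X$ as nearby fibre and the same monodromy in $\pi_0\Diff(X)$, such that one has a contractible dual complex and the other has dual complex homotopy equivalent to $M(H,2)$.}\\

For simply connected threefolds the homotopy type of $\Delta$ is given by the ranks in $(*)$ and by the torsion subgroup $H$ of $H_2(\Delta,\mathbb{Z})$ (see \ref{shape}). So the one invariant which $(*)$ leaves open is not determined by $T$, whatever its value, and three is the first dimension in which this can happen for simply connected fibres. We do not know whether odd torsion is compatible with $T=1$.

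Our threefolds are resolutions of quotients $(E\times W)/G$. Here $E$ is an elliptic curve, $W$ is a cyclic cover of a rational surface, and $G$ is a dihedral group whose rotations act on $E$ by translations. They are elliptic fibrations with multiple fibres over the branch curve of $W$, analogues of Kodaira's logarithmic transforms. We let $E$ and the branch curve degenerate at the same time. The branch curve acquires singularities modelled on A'Campo's example \cite{aca} of a plane curve singularity with monodromy of infinite order. The resulting $2$-spheres in $W_K^{an}$ produce torsion in $X_K^{an}$. On the other hand, differential forms cannot detect multiple fibres, and Sullivan's work \cite{sul} on diffeomorphism groups converts this into finiteness of monodromy. Sullivan's method was applied to K\"ahler threefolds by Kreck and Su \cite{ksu}. The use of Poincar\'{e} duality in \ref{quad} follows the idea behind the Bianchi-Massey tensor of Crowley and Nordstr\"om \cite{cn}.

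The computation of dual complexes of finite quotients has a second application (Theorem \ref{derived}):\\

{\bf Theorem:} {\it There are Calabi-Yau threefolds $Z$, $Z'$ over $K$ with equivalent derived categories such that $Z^{an}\simeq\mathbb{RP}^3$ and $Z'^{an}\simeq S^3$.}\\

This is a non-archimedean counterpart of Schnell's observation \cite{sch} that the fundamental group of a complex variety is not a derived invariant.\\

{\it Notations:} We shrink $S$ around $0$ whenever convenient and put $S^*=S-\{0\}$. For $e\ge1$ we let $S_e\to S$ be the base change $t=\tau^e$. The sign $\simeq$ means homotopy equivalence. For a $C^{\infty}$ manifold $M$ we denote by $\Omega^{\bullet}(M)$ its real de Rham algebra. For a diffeomorphism $f$ of $M$ we denote by $M_f\to S^1$ the mapping torus, and by $d\theta$ the pull back of the angle form. Cohomology without specified coefficients is real cohomology.

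\section{Dual complexes of finite quotients}

\para By a {\it toroidal model} we mean a proper flat morphism ${\mathcal Y}\to S$, smooth over $S^*$, such that the complement of the special fibre is a toroidal embedding without self-intersection in ${\mathcal Y}$ \cite{kkms}. Its compact polyhedral complex $\Delta({\mathcal Y})$ is the slice $\mbox{ord}(t)=1$ of the associated cone complex. The cells of $\Delta({\mathcal Y})$ correspond to the strata of the special fibre. For a semistable degeneration it is the dual complex.

If ${\mathcal Y}$ is smooth and its special fibre is supported on a strict normal crossings divisor, then the normalization of ${\mathcal Y}\times_SS_e$ is a toroidal model. If ${\mathcal E}\to S$ is a semistable degeneration of curves and ${\mathcal Y}\to S_e$ is a toroidal model, then ${\mathcal E}\times_S{\mathcal Y}\to S_e$ is a toroidal model. Its strata are the products of strata, and its complex is $\Delta({\mathcal E})\times\Delta({\mathcal Y})$. We need the following theorem (see \cite{nx}, 3.1 for the passage from Thuillier's trivially valued setting to the field $K$).

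\begin{pro}\label{retr} (Berkovich \cite{ber99}, Thuillier \cite{thu}) For a toroidal model ${\mathcal Y}$ there is a canonical strong deformation retraction of $Y_K^{an}$ onto $\Delta({\mathcal Y})$. It commutes with the $S$-automorphisms of ${\mathcal Y}$. For each dense Zariski open $U\subset Y_K$ we have $\Delta({\mathcal Y})\subset U^{an}$, and the deformation preserves $U^{an}$.
\end{pro}

\begin{kor}\label{quot} Let a finite group $G$ act over $S$ on a toroidal model ${\mathcal Y}$. Let ${\mathcal X}\to S$ be a semistable degeneration with $X_K$ birational to $Y_K/G$. Then $\Delta({\mathcal X})\simeq\Delta({\mathcal Y})/G$.
\end{kor}

\pf Choose a $G$-stable dense affine open $U\subset Y_K$ such that $U/G$ is open in $X_K$. The space $(U/G)^{an}=U^{an}/G$ deformation retracts both onto $\Delta({\mathcal X})$ and onto $\Delta({\mathcal Y})/G$.

\para\label{shape} Let ${\mathcal X}$ be a semistable degeneration with $X$ simply connected. The special fibre is reduced, so $\pi_1(X)$ surjects onto its fundamental group, and hence onto $\pi_1(\Delta)$. Thus $\Delta$ is a simply connected complex of dimension at most $\dim(X)$. If $\dim(X)=3$, it is therefore homotopy equivalent to a wedge of $2$-spheres, $3$-spheres and one Moore space $M(H,2)$ with $H$ finite. The numbers of spheres are given by $(*)$. If $\dim(X)=2$, only $2$-spheres occur.

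\section{The threefolds $X(s,t)$}

\para Fix $n\ge2$. We take for $S$ a neighbourhood of a cusp in the modular curve of full level $4n$, and for ${\mathcal E}\to S$ the universal generalized elliptic curve. Its special fibre is a polygon with $4n$ sides. Choose a cyclic group $A$ of order $n$ of torsion sections which injects into the group of components of this fibre, and identify $A$ with $\mu_n$. The dihedral group
$$G=A\rtimes\langle\iota\rangle$$
acts on ${\mathcal E}$, with $A$ acting by translations and $\iota$ by $-1$. On the circle $\Delta({\mathcal E})=S^1$ the group $A$ acts faithfully by rotations, and $\iota$ acts by a reflection.

\para\label{defw} Let $V=\mathbb{P}^1\times\mathbb{P}^1$, with affine coordinates $u,v$ and the involution $\sigma(u,v)=(-u,-v)$. Its fixed set is $V^{\sigma}=\{0,\infty\}^2$. For a polynomial $g$ put $g^{\sigma}(u,v)=g(-u,-v)$.

Fix divisors $d_1,\ldots,d_k\ge2$ of $n$. Fix points $p_1,\ldots,p_k\in(\mathbb{C}^{\times})^2$ such that the $2k$ points $p_j$, $\sigma p_j$ are distinct. At $p_j$ we use the coordinates $x=u-u(p_j)$, $y=v-v(p_j)$. Let $m$ be a large {\it odd} integer. We consider polynomials $g(u,v)$ such that
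\begin{gather}g\equiv x^{d_j}y^{d_j}+x^{2d_j+1}+y^{2d_j+1}\quad\mbox{mod }(x,y)^{2n+2}\quad\mbox{at }p_j,\quad 1\le j\le k.\label{jet}\end{gather}
We define a family of surfaces ${\mathcal W}\to S$, with a $G$-action and a map to $V$, in two cases. In both, $A=\mu_n$ acts by multiplication on the coordinate $w$.

{\it Case I.} Here $n=2$. Let $g$ be a general polynomial of bidegree $(2m,2m)$ with $g=g^{\sigma}$ and (\ref{jet}). Let $W_t$ be the double cover
$$w^2=g+t$$
of $V$, inside the total space of ${\mathcal O}_V(m,m)$. Put $\iota(u,v,w)=(-u,-v,w)$.

{\it Case II.} Here $n$ is arbitrary. Let $g$ be a general polynomial of bidegree $(m,m)$ with (\ref{jet}). Let $W_t\subset V\times\mathbb{P}^1$ be the divisor
$$(g^{\sigma}+tg)\,w^n=g+tg^{\sigma}$$
of tridegree $(m,m,n)$. Put $\iota(u,v,w)=(-u,-v,w^{-1})$.

\begin{lem}\label{propw} (1) The morphism ${\mathcal W}\to S$ is smooth except at $2k$ points $q_j$, $\iota q_j$ of $W_0$, lying over $p_j$, $\sigma p_j$. At $q_j$ the threefold ${\mathcal W}$ is smooth with coordinates $x,y,w$. The Newton principal part of the function $t=F(x,y,w)$ is a linear combination, with non-zero coefficients, of
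$$w^n,\quad x^{d_j}y^{d_j},\quad x^{2d_j+1},\quad y^{2d_j+1}.$$
(2) Over a neighbourhood of $p_j$ the map $W_t\to V$ is the quotient map for $A$, and over a neighbourhood of $V^{\sigma}$ it is \'{e}tale, for all small $t$.\\
(3) For $t\ne0$ the surface $W_t$ is simply connected, and each element of $G-A$ has a finite non-empty set of fixed points on it.
\end{lem}

\pf Let $C\subset V$ be the curve $g=0$. Since $m$ is large, the admissible $g$ realize arbitrary $1$-jets at any point $q$ outside $V^{\sigma}\cup\{p_j,\sigma p_j\}_j$. In case II they do so simultaneously at $q$ and $\sigma q$. They also take arbitrary values at each point of $V^{\sigma}$, and in case II at each $\sigma p_j$.

To be singular at $q$ is a condition of codimension three on $C$. In case II the same holds for the condition that $C$ and $\sigma C$ meet non-transversally at $q$. So for general $g$ we have the following. The curve $C$ misses $V^{\sigma}$. In case I it is singular exactly at the $p_j$ and $\sigma p_j$. In case II it is singular exactly at the $p_j$, it misses the $\sigma p_j$, and it is transversal to $\sigma C$.

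The Jacobian criterion now shows that $W_0$ is singular exactly at the points $q_j=(p_j,w=0)$ and $\iota q_j$. Near $q_j$ we have $t=w^2-g$ in case I. In case II we have
$$t=\frac{w^n-\psi}{1-\psi w^n},\qquad\psi=g/g^{\sigma}.$$
These functions have an isolated critical point at $q_j$. This gives (1) after shrinking $S$, and (2) is clear from the equations.

In (3), simple connectivity follows from the Lefschetz theorem, for a double cover branched along a smooth ample curve in case I and for an ample divisor in case II. Fixed points of elements of $G-A$ lie over $V^{\sigma}$, so they are finite in number. In case I, $\iota$ fixes the points over $(0,0)$. The other element of $G-A$ fixes the points over $(\infty,0)$, because the fibre coordinate there is $w/u^m$ and $m$ is odd. In case II the fibres over $(0,0)$ and $(\infty,0)$ are $w^n=1$ and $w^n=-1$. An element of $G-A$ acts by $w\mapsto\zeta/w$ with $\zeta\in\mu_n$, and $w=\sqrt{\zeta}$ lies in one of these two fibres.

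\para For $s,t\in S^*$ let $G$ act diagonally on $E_s\times W_t$. The subgroup $A$ acts freely. Hence only finitely many points have a non-trivial stabilizer, and each such stabilizer has order two and acts by $-1$ on the tangent space. Blow up these points and let $X(s,t)$ be the quotient of the blow up by $G$. The stabilizers have become reflection groups, so the $X(s,t)$ form a smooth projective family of threefolds over $S^*\times S^*$. Each $X(s,t)$ is a resolution of $(E_s\times W_t)/G$ with disjoint exceptional divisors $D_i\cong\mathbb{P}^2$.

\begin{lem}\label{simply} $X(s,t)$ is simply connected.
\end{lem}

\pf The universal cover of the blow up of $E_s\times W_t$ is a blow up of $\mathbb{C}\times W_t$. The threefold $X(s,t)$ is its quotient by the group $\widetilde{G}$ of all maps $z\mapsto\pm z+\lambda$, where $\lambda$ runs through the preimage of $A$ in $\mathbb{C}$; this group acts on $W_t$ through $G$. By \cite{arm}, $\pi_1(X(s,t))$ is the quotient of $\widetilde{G}$ by the subgroup generated by the elements which have a fixed point. By \ref{propw}(3) every $z\mapsto-z+\lambda$ has a fixed point, and these elements generate $\widetilde{G}$.

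\section{The dual complex of the diagonal family $X(t,t)$}

\para For a divisor $d$ of $n$ let $\Theta_d$ be the union of $d$ closed disks glued along their common boundary circle. We choose a base point $o$ on this circle. We let $A$ act by fixing the circle pointwise and permuting the $d$ copies of the disk cyclically.

\begin{lem}\label{skelw} For each $e\ge1$ the pull back of ${\mathcal W}|_{S^*}$ to $S_e$ has a $G$-equivariant toroidal model ${\mathcal W}_e$ such that $\Delta({\mathcal W}_e)$ is $G$-homotopy equivalent to
$$\bigvee_{j=1}^k(\Theta_{d_j}\vee\iota\Theta_{d_j}).$$
\end{lem}

\pf Fix $j$ and write $d=d_j$, $r=2d+1$. The Newton polyhedron of $F$ has the four vertices listed in \ref{propw}(1). Its compact facets are the two triangles with vertices $x^r,x^dy^d,w^n$ and $y^r,x^dy^d,w^n$. In particular $F$ is non-degenerate.

Choose a regular subdivision $\Sigma$ of the normal fan which does not subdivide the proper faces of $\mathbb{R}^3_{\ge0}$. It defines an $A$-equivariant toric modification of ${\mathcal W}$ at $q_j$, which turns the special fibre into a divisor with strict normal crossings support there \cite{var}. Perform this modification at each $q_j$, and its $\iota$-conjugate at each $\iota q_j$. Let ${\mathcal W}_e$ be the normalized base change of the result.

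The surface $W_0$ is normal and connected, so it contributes a single vertex $o$. The complex $\Delta({\mathcal W}_e)$ is the wedge at $o$ of $A$-stable complexes $\Delta_j$ and $\iota\Delta_j$, one for each singular point. We must show that $\Delta_j$ is $A$-homotopy equivalent to $\Theta_d$ relative to $o$. We use the tropical description of $\Delta_j$, as in \cite{hk}.

Let $\Pi\subset\mathbb{R}^3_{\ge0}$ be the set of $a$ for which the minimum of the five numbers
\begin{gather}ra_1,\quad ra_2,\quad d(a_1+a_2),\quad na_3,\quad1\label{five}\end{gather}
is attained at least twice. It is a two-dimensional polyhedral complex. A cell is specified by the set of minimal terms and the set of vanishing coordinates. On each open $2$-cell the initial form of $F-\tau^e$ is a binomial. Let $\widetilde{\Pi}$ be obtained from $\Pi$ by replacing each open $2$-cell by one copy for each irreducible factor of this binomial, viewed as a Laurent polynomial in $x,y,w,\tau$. The group $A$ acts on $\widetilde{\Pi}$ by permuting the factors.

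The fan $\Sigma$ subdivides $\Pi$ and $\widetilde{\Pi}$. We claim that $\Delta_j$ is the union of the bounded cells of the {\it subdivided} $\widetilde{\Pi}$. Let $\nu(a)$ be the minimum of the first four numbers in (\ref{five}). Apart from $o=\{0\}$, the bounded cells of the subdivided $\Pi$ come from the cones $\rho\in\Sigma$ all of whose rays lie in the open octant. They are of two kinds:

(i) $\rho\cap\{\nu=1\}$. This corresponds to the complement of the strict transform of $W_0$ in the torus orbit of $\rho$.

(ii) $\rho\cap\{\nu\le1\}$, if the initial form of $F$ on $\rho$ is not a monomial. This corresponds to the intersection of the strict transform with that orbit.

The part of ${\mathcal W}_e$ over such a locus is the quotient, by a connected subtorus, of the hypersurface in $\mathbb{G}_m^4$ defined by the corresponding initial form of $F-\tau^e$. So the strata over it are indexed by the irreducible factors of this form, compatibly with incidence. If the cell lies in an open $2$-cell of $\Pi$, the form is the binomial considered above. Otherwise it has three or four terms with affinely independent exponents, and hence is irreducible. This proves the claim.

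An unbounded convex polyhedron which contains no line deformation retracts onto its boundary. Apply this to the unbounded cells in order of decreasing dimension, using the same deformation for all copies of a cell. For the subdivided cell structure we obtain an $A$-equivariant deformation retraction of $\widetilde{\Pi}$ onto $\Delta_j$. For the original cell structure we obtain one onto the union of the original bounded cells. It remains to identify this union.

On the boundary of the octant $\Pi$ consists of the three coordinate axes. A cell in the open octant is bounded exactly when each of $a_1,a_2,a_3$ occurs in one of its minimal terms. Since $r>2d$, the terms $ra_1$ and $ra_2$ are never both minimal there. So the bounded cells are the faces of the triangle
$$d(a_1+a_2)=na_3\le\min(ra_1,ra_2,1).$$
The copies of this triangle correspond to the $d$ factors $w^{n/d}-\xi xy$ of a binomial $w^n-cx^dy^d$, where $\xi^d=c$. The group $A=\mu_n$ permutes these factors transitively. Thus the union of the bounded cells is $\Theta_d$.

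\begin{pro}\label{dual} Let $e\ge1$, $t_0\in S^*$ and $H=\bigoplus_j\mathbb{Z}/d_j$.\\
(1) Any semistable model over $S_e$ of the family $t\mapsto X(t,t)$ has dual complex homotopy equivalent to $M(H,2)$.\\
(2) Any semistable model over $S_e$ of the family $s\mapsto X(s,t_0)$ has contractible dual complex.
\end{pro}

\pf By \ref{quot} the dual complex in (2) is homotopy equivalent to $S^1/G$, which is an interval. In (1) we apply \ref{quot} to ${\mathcal E}\times_S{\mathcal W}_e$. By \ref{skelw} we obtain
$$\Delta\simeq\Big(S^1\times\bigvee_j(\Theta_{d_j}\vee\iota\Theta_{d_j})\Big)\Big/G.$$
Collapse the interval $(S^1\times o)/G$. This gives $\Delta\simeq\bigvee_jQ_{d_j}$, where $Q_d$ is $(S^1\times\Theta_d)/A$ with the circle $(S^1\times o)/A$ collapsed to a point.

Let $D$ be one of the disks of $\Theta_d$ and let $A_0\subset A$ be its stabilizer, of index $d$. The space $(S^1\times\Theta_d)/A$ is obtained by attaching the solid torus $(S^1/A_0)\times D$ to the torus $(S^1/A)\times\partial D$ along the $d$-fold covering
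$$(S^1/A_0)\times\partial D\longrightarrow(S^1/A)\times\partial D.$$
In $Q_d$ collapse the embedded closed disk $\{0\}\times D$. The result has one $0$-cell, one $2$-cell coming from the torus, and one $3$-cell coming from the solid torus. The $3$-cell is attached with degree $\pm d$. Hence $Q_d\simeq M(\mathbb{Z}/d,2)$.

\section{Diffeomorphisms of finite order}

\para\label{facts} In this section $M$ is a closed simply connected $C^{\infty}$ manifold of real dimension six and $f$ is an orientation preserving diffeomorphism of $M$. Let ${\mathcal M}$ be the rational minimal model of $M$ and $\mbox{aut}(M)$ the space of homotopy self-equivalences. We use the following results.

(a) The homotopy classes of automorphisms of ${\mathcal M}$, resp. of ${\mathcal M}_{\mathbb{R}}$, are the rational, resp. real, points of an algebraic group over $\mathbb{Q}$. The map from $\pi_0\mbox{aut}(M)$ to this group has finite kernel (\cite{sul}, sections 6 and 10).

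(b) The group $\pi_1\mbox{aut}(M)\otimes\mathbb{Q}$ is the homology, in degree $-1$, of the complex of derivations of ${\mathcal M}$. A derivation $\partial$ corresponds to the map $M\times S^1\to M$ modelled by $z\mapsto z+d\theta\,\partial z$ (\cite{sul}, section 11).

(c) The smooth structure set of $M\times[0,1]$ relative to the boundary is a group. The normal invariant is a homomorphism on it, whose kernel is a quotient of the finite group $bP_8$. Rationally the normal invariant is detected by the difference of Pontryagin classes \cite{wall}.

(d) Pseudo-isotopic diffeomorphisms of $M$ are isotopic \cite{cerf}.

The next statement is a form of \cite{sul}, Theorem 13.3. We include its deduction from (a)--(d).

\begin{pro}\label{crit} Suppose there is a differential graded subalgebra ${\mathcal A}\subset\Omega^{\bullet}(M_f)$ such that restriction to a fibre is a quasiisomorphism ${\mathcal A}\to\Omega^{\bullet}(M)$, and such that $p_1(M_f)$ is represented by an element of ${\mathcal A}$. Then $f$ has finite order in $\pi_0\Diff(M)$.
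\end{pro}

\pf The hypothesis passes to the powers of $f$, by pull back to the cyclic coverings of $M_f$. Lift the model ${\mathcal M}_{\mathbb{R}}\to\Omega^{\bullet}(M)$, up to homotopy, to a map $\mu:{\mathcal M}_{\mathbb{R}}\to{\mathcal A}$. The fibre inclusion $i:M\to M_f$ is homotopic to $i\circ f$. Hence $f$ acts on ${\mathcal M}_{\mathbb{R}}$ by the identity, up to homotopy. By (a) we may assume, after passing to a power, that there is a homotopy $h$ from $f$ to the identity.

The homotopy $h$ defines a homotopy equivalence $\kappa:M\times S^1\to M_f$ which is the identity on a fibre. Define $\delta(h)\in H^3(M,\mathbb{Q})$ by
$$\kappa^*p_1(M_f)=p_1(M)+d\theta\,\delta(h),$$
with $d\theta$ normalized to have period one. Changing $h$ by a loop $\gamma\in\pi_1\mbox{aut}(M)$ changes $\delta(h)$ by $\lambda(\gamma)$. Here, in terms of (b), $\lambda$ is the evaluation of a derivation on $p_1(M)$.

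The map $\kappa^*\mu$ is homotopic to a map of the form $z\mapsto z+d\theta\,\partial z$, with $\partial$ a closed derivation of ${\mathcal M}_{\mathbb{R}}$. Our assumption on $p_1(M_f)$ gives $\delta(h)=\partial p_1(M)$. So $\delta(h)$ lies in the image of $\lambda\otimes\mathbb{R}$. Being rational, it lies in the image of $\lambda\otimes\mathbb{Q}$. Passing to the $r$-th power of $f$ and $h$ multiplies $\delta(h)$ by $r$. We may therefore assume $\delta(h)=0$.

Now $h$ defines an element of the group in (c), and this element determines the pseudo-isotopy class of $f$. Its rational normal invariant lies in $H^4(M\times[0,1],\partial;\mathbb{Q})=H^3(M,\mathbb{Q})$ and is a multiple of $\delta(h)$, so it vanishes. Hence the element has finite order, and we conclude by (d).

\begin{lem}\label{quad} Suppose $H^3(M)=0$. Let $B\subset\Omega^{\bullet}(M_f)$ be a subalgebra generated by finitely many closed $2$-forms. Suppose that restriction to a fibre induces bijections $B^2\to H^2(M)$ and $B^4\to H^4(M)$. Then $f$ has finite order in $\pi_0\Diff(M)$.
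\end{lem}

\pf By Poincar\'{e} duality on $M$, the map $B^6\to H^6(M)$ is surjective. Let $\omega_1,\ldots,\omega_l$ be a basis of its kernel. Since $H^3(M)=H^5(M)=0$, the Wang sequence shows that $H^i(M_f)\to H^i(M)$ is injective for $i=4$ and $i=6$. So $\omega_i=d\eta_i$ for some $5$-forms $\eta_i$ on $M_f$.

The space $B^2$ injects into $H^2(M_f)$. By Poincar\'{e} duality on $M_f$ we can therefore change the $\eta_i$ by closed forms so that $\int_{M_f}\beta\wedge\eta_i=0$ for all $\beta\in B^2$. Then all $\beta\wedge\eta_i$ are exact. Choose a complement $L$ of the closed forms in $\Omega^6(M_f)$ and put
$${\mathcal A}^i=B^i\ \ (i\le4),\qquad{\mathcal A}^5=\bigoplus_i\mathbb{R}\eta_i,\qquad{\mathcal A}^6=B^6\oplus L,\qquad{\mathcal A}^7=dL.$$
As $M_f$ has dimension seven, this is a differential graded subalgebra. Its cohomology is $\mathbb{R}\oplus B^2\oplus B^4\oplus B^6/d{\mathcal A}^5$, which maps isomorphically to $H^*(M)$. Finally $H^4({\mathcal A})\to H^4(M_f)$ is bijective, so \ref{crit} applies.

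\begin{lem}\label{local} Let $U\subset M$ be a compact submanifold with boundary, of codimension zero, whose interior contains the support of $f$. Let $\pi:U\to P$ be a surjective submersion onto a closed, possibly disconnected, real surface. Suppose that $\pi\circ f=\pi$ and that $\pi^*:H^*(P)\to H^*(U)$ is bijective. Then $f$ has finite order in $\pi_0\Diff(M)$.
\end{lem}

\pf Let ${\mathcal A}$ be the algebra of forms on $M$ whose restriction to $U$ lies in $\pi^*\Omega^{\bullet}(P)$. The quotient
$$\Omega^{\bullet}(M)/{\mathcal A}=\Omega^{\bullet}(U)/\pi^*\Omega^{\bullet}(P)$$
is acyclic, so ${\mathcal A}\to\Omega^{\bullet}(M)$ is a quasiisomorphism. The elements of ${\mathcal A}$ are $f$-invariant. Thus their pull backs to $M\times\mathbb{R}$ descend to $M_f$, and we may regard ${\mathcal A}$ as a subalgebra of $\Omega^{\bullet}(M_f)$.

By the Leray-Hirsch theorem, $p_1(M_f)=c+d\theta\,\delta$ with $c\in H^4({\mathcal A})$ and $\delta\in H^3({\mathcal A})=H^3(M)$. Let $M'$ be the closure of $M-U$. On $M'\times S^1\subset M_f$ the class $p_1$ is pulled back from $M'$, so $\delta$ restricts to zero on $M'$. But
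$$H^3(M,M')=H^3(U,\partial U)\cong H_3(U)\cong H_3(P)=0.$$
Hence $\delta=0$, and \ref{crit} applies.

\section{Monodromy versus dual complex}

\para Fix $t_0\in S^*$ close to $0$ and let $X=X(t_0,t_0)$. Let $T_1,T_2\in\pi_0\Diff(X)$ be the monodromies of $s\mapsto X(s,t_0)$ and of $t\mapsto X(t_0,t)$. They commute, and the monodromy of the diagonal family $t\mapsto X(t,t)$ is $T_1T_2$.

\begin{pro}\label{t2} $T_2$ has finite order.
\end{pro}

\pf Let $B_j\subset V$ be a small closed ball around $p_j$ whose boundary is transversal to the curve $g=0$. Let $\Phi_j$ be its preimage in $W_{t_0}$; we take $t_0$ small in terms of the $B_j$.

By \ref{propw}(1), the family ${\mathcal W}$ is a submersion over a full disk around $0$ outside arbitrarily small neighbourhoods of the points $q_j$ and $\iota q_j$. Choose a $G$-equivariant $C^{\infty}$ trivialization of it outside the preimages of balls slightly smaller than the $B_j$ and $\sigma B_j$. By \ref{propw}(2) we may assume that it preserves the map to $V$ over a neighbourhood of $V^{\sigma}$. Extend it to a $G$-invariant connection over the circle $|t|=|t_0|$. The holonomy is a $G$-equivariant diffeomorphism $\varphi$ of $W_{t_0}$, supported in the interior of $\bigcup_j(\Phi_j\cup\iota\Phi_j)$.

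Near the points which we blow up, the parallel transport is holomorphic. So $\mbox{id}\times\varphi$ induces a diffeomorphism $f$ of $X$ which represents $T_2$. It is supported in the interior of
$$U=\coprod_j(E_{t_0}\times\Phi_j)/A,$$
and it commutes with the projection $\pi:U\to\coprod_jE_{t_0}/A$. The group $A$ acts trivially on $H^*(E_{t_0})$, and $\Phi_j/A=B_j$ is a ball. Therefore
$$H^*((E_{t_0}\times\Phi_j)/A)=H^*(E_{t_0})\otimes H^*(\Phi_j)^A=H^*(E_{t_0}/A).$$
Now apply \ref{simply} and \ref{local}.

\begin{pro}\label{t12} In case I the class $T_1T_2$ has finite order.
\end{pro}

\pf Here $W_{t_0}/A=V$, and $\sigma$ acts trivially on $H^*(V)$. Hence
$$H^*(E_{t_0}\times W_{t_0})^G=(H^*(E_{t_0})\otimes H^*(V))^{\iota}=H^*(E_{t_0}/G)\otimes H^*(V).$$
The cohomology of $X$ is the direct sum of this algebra and the span of the classes $[D_i]$ and $[D_i]^2$. Let $a_1,a_2,a_3\in H^2(X)$ be the pull backs of the class of a point under the three maps
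$$u^2:X\longrightarrow\mathbb{P}^1,\qquad v^2:X\longrightarrow\mathbb{P}^1,\qquad X\longrightarrow E_{t_0}/G\cong\mathbb{P}^1.$$
We see that $H^3(X)=0$, that the $a_l$ and the $[D_i]$ form a basis of $H^2(X)$, and that $a_1a_2$, $a_1a_3$, $a_2a_3$ and the $[D_i]^2$ form a basis of $H^4(X)$.

The mapping torus $X_f$ of $T_1T_2$ is the total space of the diagonal family over the circle $|t|=|t_0|$. The functions $u^2$ and $v^2$ are defined on all of $X_f$. Let $\alpha_1$ and $\alpha_2$ be the pull backs under them of a $2$-form on $\mathbb{P}^1$ which has integral one and vanishes near $0$ and $\infty$.

The third map extends to a map from $X_f$ to the real $3$-manifold $\bigcup_{|t|=|t_0|}E_t/G$, an oriented $S^2$-bundle over the circle. The branch points of the maps $E_t\to E_t/G$ form a union of circles in it. These circles have no $H^2$. So there is a closed $2$-form on this $3$-manifold which has integral one on the fibres and vanishes near the circles. Let $\alpha_3$ be its pull back to $X_f$. For reasons of dimension,
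$$\alpha_1^2=\alpha_2^2=\alpha_3^2=0.$$

The blown up points of $E_t\times W_t$ are not permuted by the monodromy: their first coordinates are torsion sections, and for the second coordinates we have \ref{propw}(2). So the $D_i$ sweep out disjoint cooriented submanifolds of $X_f$ of codimension two. The forms $\alpha_l$ vanish near them. Choose Thom forms $\epsilon_i$ of these submanifolds with supports so small that
$$\alpha_l\wedge\epsilon_i=0,\qquad\epsilon_i\wedge\epsilon_{i'}=0\quad(i\ne i').$$

Let $B$ be the algebra generated by the $\alpha_l$ and the $\epsilon_i$. Then $B^4$ is spanned by $\alpha_1\alpha_2$, $\alpha_1\alpha_3$, $\alpha_2\alpha_3$ and the $\epsilon_i^2$. Thus $B^2$ and $B^4$ map bijectively to $H^2(X)$ and $H^4(X)$, and \ref{quad} applies.

\begin{satz}\label{triv} For each $k\ge1$ there is a semistable degeneration of simply connected threefolds which is a trivial $C^{\infty}$ fibre bundle over a small punctured disk, and whose dual complex is homotopy equivalent to $M((\mathbb{Z}/2)^k,2)$.
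\end{satz}

\pf Take case I with $d_1=\ldots=d_k=2$. Choose $e$ divisible by the order of $T_1T_2$, which is finite by \ref{t12}, and such that the diagonal family has a semistable model over $S_e$ \cite{kkms}. Its monodromy is $(T_1T_2)^e=1$. Its fibres are simply connected by \ref{simply}, and its dual complex is given by \ref{dual}(1).

\begin{satz}\label{same} For each finite abelian group $H$ there are semistable degenerations ${\mathcal X}$ and ${\mathcal X}'$, with the same simply connected threefold $X$ as nearby fibre and the same monodromy in $\pi_0\Diff(X)$, such that $\Delta({\mathcal X})\simeq M(H,2)$ and $\Delta({\mathcal X}')$ is contractible.
\end{satz}

\pf We may assume $H\ne0$. Write $H=\bigoplus_j\mathbb{Z}/d_j$ with $d_j\ge2$, let $n$ be the exponent of $H$, and take case II. Choose $e$ divisible by the order of $T_2$, which is finite by \ref{t2}, and such that the families $t\mapsto X(t,t)$ and $s\mapsto X(s,t_0)$ have semistable models ${\mathcal X}$ and ${\mathcal X}'$ over $S_e$. Both have monodromy $(T_1T_2)^e=T_1^e$. Now apply \ref{simply} and \ref{dual}.

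\para Remarks. (1) Taking products with a projective space gives the statements of \ref{triv} and \ref{same} in every dimension $\ge3$.\\
(2) Proposition \ref{dual} holds for all $e$, and by \ref{quot} the homotopy type of the dual complex is a birational invariant of the generic fibre. So no base change of the family in \ref{triv} is birational to a smooth projective family over the full disk, even if one is allowed to modify the general fibres.\\
(3) In case II the surface $W_t/A$ is the blow up of $V$ at the points of $C\cap\sigma C$, and $\sigma$ permutes these points freely. Hence $H^3(X)$ contains copies of $H^1(E_{t_0})$, and $T_1$ has infinite order. This is why we obtain only $2$-torsion in \ref{triv}.

\section{Derived categories}

\para Let $n=2$, let $E$ be the fibre of ${\mathcal E}$ over $K$, and let $a$ be the non-zero element of $A$. Let $\Gamma\cong(\mathbb{Z}/2)^2$ be the group of even sign changes in three variables. It acts on the abelian threefold $J=E^3/\langle(a,a,a)\rangle$ and on its dual $J'$. Let $Z$ and $Z'$ be the $\Gamma$-Hilbert schemes of $J$ and $J'$.

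By \cite{bkr} these are projective crepant resolutions of $J/\Gamma$ and $J'/\Gamma$. They have trivial canonical bundle and $H^1({\mathcal O})=H^2({\mathcal O})=0$, as one sees from the $\Gamma$-invariant forms. Complex threefolds of this kind were classified in \cite{dw}.

\begin{satz}\label{derived} There is a $K$-linear exact equivalence $D^b(Z)\cong D^b(Z')$, while $Z^{an}\simeq\mathbb{RP}^3$ and $Z'^{an}\simeq S^3$.
\end{satz}

\pf The rigidified Poincar\'{e} bundle on $J\times J'$ is $\Gamma$-equivariant. So Mukai's equivalence induces an equivalence $D^b_{\Gamma}(J)\cong D^b_{\Gamma}(J')$ \cite{plo}. By \cite{bkr} the two sides are equivalent to $D^b(Z)$ and $D^b(Z')$. All three kernels are defined over $K$, and their composite is an equivalence over $\bar{K}\cong\mathbb{C}$. It is therefore an equivalence over $K$ (\cite{orl}, Lemma 2.12).

Write $E^{an}=\mathbb{G}_m/q^{\mathbb{Z}}$. The point $a$ is represented by a square root of $q$. Thus $J^{an}=\mathbb{G}_m^3/\Lambda$, where
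$$\Lambda\cong\mathbb{Z}^3+\mathbb{Z}\cdot(\tfrac12,\tfrac12,\tfrac12)$$
as a $\Gamma$-module. The period lattice $\Lambda'$ of $J'$ is the character group of $\mathbb{G}_m^3$ \cite{bl}, so $\Lambda'\cong\mathbb{Z}^3$ as a $\Gamma$-module.

The canonical deformation of $J^{an}$ onto $\Lambda_{\mathbb{R}}/\Lambda$ (\cite{ber90}, 6.5) commutes with $\Gamma$ and preserves dense Zariski open subsets. The same holds for $J'$. So the proof of \ref{quot} gives
$$Z^{an}\simeq(\mathbb{R}^3/\Lambda)/\Gamma,\qquad Z'^{an}\simeq(\mathbb{R}^3/\mathbb{Z}^3)/\Gamma.$$
The second space is the double of the cube $[0,\frac12]^3$ along its boundary, which is $S^3$. The first is its quotient by the translation by $(\frac12,\frac12,\frac12)$. This translation induces the central symmetry on the cube. Since it preserves orientation, it also exchanges the two copies of the cube. It is thus the antipodal map, and the quotient is $\mathbb{RP}^3$.

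\end{document}
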